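\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}

\title{\bf Growth versus sign conditions for semilinear elliptic equations of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under the sign condition $z\,g(x,z)\ge0$, the Dirichlet problem for an elliptic equation $Lu+g(x,u)=f$ of order $2m$ is known to have a classical solution if $g$ grows at most with the exponent $(n+2m)/(n-2m)$. We prove that this exponent is optimal for every $m\ge2$ and every dimension $n>2m$, even among operators with constant coefficients and smooth monotone nonlinearities. For the polyharmonic operator we decide whether the sign condition alone is sufficient, in all cases except $(m,n)=(2,8)$.
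\end{abstract}

\section{Introduction}

This paper is concerned with the classical solvability of the semilinear Dirichlet problem
\begin{equation}\label{problem}
Lu+g(\,\cdot\,,u)=f\quad\text{in }\Omega,\qquad D^\alpha u=0\quad\text{on }\partial\Omega\ \text{ for }|\alpha|\le m-1 .
\end{equation}
Throughout, $\Omega\subset\R^n$ is a bounded smooth domain, $n>2m$, and $f$ is H\"older continuous on $\overline\Omega$. The operator $L=(-1)^m\sum_{|\alpha|=2m}a_\alpha D^\alpha$ has real constant coefficients, and its symbol $L(\xi)=\sum a_\alpha\xi^\alpha$ is positive for $\xi\ne0$. The nonlinearity $g\colon\overline\Omega\times\R\to\R$ is H\"older continuous on compact sets and satisfies the sign condition
\begin{equation}\label{sign}
z\,g(x,z)\ge0\qquad\text{for all }x\in\Omega,\ z\in\R .
\end{equation}
A \emph{weak solution} is a function $u\in W^{m,2}_0(\Omega)$ with $g(\cdot,u),\,u\,g(\cdot,u)\in L^1(\Omega)$ which satisfies the equation in the sense of distributions. It is called \emph{classical} if it belongs to $C^{2m}(\overline\Omega)$. By the linear theory \cite{ADN59} this is the case exactly when $u$ is bounded.

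Let us first recall what is known. Weak solutions exist under \eqref{sign} regardless of the growth of $g$, see \cite{Web80,BB82}. For $m=1$ the maximum principle turns \eqref{sign} into an $L^\infty$-bound, so that there is always a classical solution. For $m\ge2$ this argument is not available, and the general theory imposes a growth condition
\begin{equation}\label{growth}
|g(x,z)|\le C\,(1+|z|^p)\qquad\text{for all }x\in\Omega,\ z\in\R .
\end{equation}
The basic result is due to von Wahl \cite{vW78} and Luckhaus \cite{Luc79}. In our setting it reads as follows.

\begin{theorem}\label{thm-known}
Assume \eqref{sign}, and \eqref{growth} with $p\le\frac{n+2m}{n-2m}$. Then \eqref{problem} has a classical solution.
\end{theorem}

The exponent is the one dictated by Sobolev's embedding. Since \eqref{sign} makes the nonlinear term absorbing, it is natural to ask whether the restriction is really needed; see the introductions of \cite{GS97,SS21} for this problem. Larger exponents have been reached under additional hypotheses. Tomi \cite{Tom76} treated the biharmonic operator with monotone nonlinearities $g(u)$. Grunau and Sweers \cite{GS97} used the positivity of the polyharmonic Green function in balls to allow faster growth for one sign of $z$ at the price of slower growth for the other sign. Their solutions are classical in the interior, and regularity up to the boundary was obtained for $L=(-\Delta)^m$ by Schnieders and Sweers \cite{SS21}. Moreover, for this operator and in low dimensions, a weighted inequality of Maz'ya can replace the maximum principle:

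\begin{theorem}\label{thm-regular}
Let $L=(-\Delta)^m$, where either $m=2$ and $n\le7$, or $m\ge3$ and $n\le2m+2$. Then \eqref{sign} alone implies that \eqref{problem} has a classical solution.
\end{theorem}

This is a direct consequence of Maz'ya's work, and we include the short deduction in Section~\ref{sec-reg}.

Our main result says that the exponent in Theorem~\ref{thm-known} cannot be increased, for any order $2m\ge4$ and in any dimension. We write $x=(y,t)\in\R^{n-1}\times\R$ and $\Box=\Delta_y-\partial_t^2$, and we consider the elliptic operators
\begin{equation}\label{operator}
L_\varepsilon:=(-\Delta)^{m-2}\big(\Box^2+\varepsilon^2\Delta^2\big),\qquad\varepsilon>0 .
\end{equation}

\begin{theorem}\label{thm-main}
Let $m\ge2$, $n>2m$ and $p>\frac{n+2m}{n-2m}$, and let $L=L_\varepsilon$ with $0<\varepsilon<\varepsilon_0(m,n,p)$. For every $\Omega$ there exist $f\in C^\infty_c(\Omega)$ and $g\in C^\infty(\R^n\times\R)$, nondecreasing in $z$ and satisfying \eqref{sign} and \eqref{growth}, such that \eqref{problem} has an unbounded weak solution, but no weak solution in $L^\infty_{\rm loc}(\Omega)$.

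If $n\ge2m+2$, then $g$ can be chosen such that $g(x,z)=0$ for all $z\le0$.
\end{theorem}

Hence \eqref{sign} and \eqref{growth} guarantee classical solvability for all operators of a given order $2m\ge4$ if and only if $p\le\frac{n+2m}{n-2m}$. The last assertion shows in addition that the one-sided growth conditions of \cite{GS97,SS21} have no counterpart for general operators if $n\ge2m+2$.

The operator in Theorem~\ref{thm-main} depends on $p$, see Remark~\ref{rem-ratio}. For the polyharmonic operator itself we have the following converse of Theorem~\ref{thm-regular}.

\begin{theorem}\label{thm-poly}
Let $L=(-\Delta)^m$, where either $m=2$ and $n\ge9$, or $m\ge3$ and $n\ge2m+3$. Then the first assertion of Theorem~\ref{thm-main} holds for some finite exponent $p=p(m,n)$.
\end{theorem}

Between them, Theorems~\ref{thm-regular} and~\ref{thm-poly} cover all $m\ge2$ and $n>2m$ except for the pair $(m,n)=(2,8)$, which we leave open. We stress that all our nonlinearities depend on $x$, as is permitted in \cite{GS97,SS21}.

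We next comment on the proofs and on related constructions. As in the examples of De Giorgi \cite{DG68} and of Giusti and Miranda \cite{GM68} for elliptic systems, we first produce a self-similar singular function and then read off the equation. The resulting coefficient is singular in $x$, and we remove the singularity by means of the dependence on $u$; compare \cite{GM68} and \cite[Section~3]{Bec09}. The real task is to find $U$ of size $|x|^{-a}$ such that $U$ and $LU$ have opposite signs, with $a$ arbitrarily close to the finite energy threshold $(n-2m)/2$. For this we show that $\varepsilon L_\varepsilon^{-1}$, restricted to a suitable class of homogeneous functions, converges to an operator of rank one. Its kernel is the product of two homogeneous solutions of the wave equation, whose degrees are symmetric about the threshold. The two degrees are different, so Sturm's comparison argument separates the nodal cones of the two solutions. The kernel is therefore negative on a part of the diagonal, and this is where we place $LU$.

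That general operators of higher order behave differently from $(-\Delta)^m$ is known from the linear theory. Maz'ya and Nazarov \cite{MN86} found irregular conical points for a fourth order operator in dimensions $n\ge8$, and fundamental solutions may change sign for $n\ge2m+2$, see \cite{Dav97,GRS21}. Such a change of sign is not the reason for Theorem~\ref{thm-main}, which also holds for $n=2m+1$, where fundamental solutions are positive \cite{GRS21}. The proof of Theorem~\ref{thm-poly} is more elementary: it iterates, over widely separated scales, the overshoot of the Riesz potential of a sphere. A closely related overshoot of capacitary potentials is used by Li \cite{Li26} to construct unbounded solutions of the linear polyharmonic Dirichlet problem in irregular domains.

Finally we fix some notation. We set $N:=n-2m$, assume $0\in\Omega$, and write $\widehat h(\xi)=\int e^{-ix\cdot\xi}h\,dx$ with $\xi=(\zeta,\tau)\in\R^{n-1}\times\R$. If a function is smooth outside the origin and homogeneous of degree $-c\in(-n,0)$, then its Fourier transform is a function of the same kind, of degree $c-n$; see \cite[Section~7.1]{Hor83}. In particular $L$ has a fundamental solution $\Gamma$ which is homogeneous of degree $-N$, and $|\Gamma(x)|\le C|x|^{-N}$. By $\chi\colon\R\to[0,1]$ we denote a smooth nondecreasing function with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$.

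\section{A regularity result in low dimensions}\label{sec-reg}

We recall the positivity of $(-\Delta)^m$ with respect to the weight $|x|^{-N}$, see \cite{Maz02} and the references given there.

\begin{proposition}[Maz'ya]\label{prop-mazya}
Let $m=2$ and $n\in\{5,6,7\}$, or $m\ge3$ and $n\in\{2m+1,2m+2\}$. Then all real $v\in C_c^\infty(\R^n)$ and all $x_0\in\R^n$ satisfy
\begin{equation}\label{mazya}
v(x_0)^2\le C(m,n)\int_{\R^n}\big((-\Delta)^mv\big)\,v\,|x-x_0|^{-N}\,dx .
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm-regular}]
For $x_0\in\Omega$, inequality \eqref{mazya} remains true for $v\in C^{2m}(\overline\Omega)\cap W^{m,2}_0(\Omega)$, with integration over $\Omega$. Indeed, the integral equals $\int_\Omega D^mv\cdot D^m(v|x-x_0|^{-N})\,dx$, and $v$ can be approximated by test functions simultaneously in $W^{m,2}(\Omega)$ and in $C^m$ near $x_0$.

For $M>0$ let $g_M(x,z):=g(x,\max\{-M,\min\{z,M\}\})$. This function is bounded and H\"older continuous, and it satisfies \eqref{sign}. By the $L^q$- and Schauder estimates of \cite{ADN59} and Schauder's fixed point theorem, problem \eqref{problem} with $g_M$ in place of $g$ has a classical solution $u$. From \eqref{mazya} and \eqref{sign} we obtain
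\[
u(x_0)^2\le C\int_\Omega\big(f-g_M(\cdot,u)\big)\,u\,|x-x_0|^{-N}\,dx\le C_1\|f\|_{L^\infty}\|u\|_{L^\infty}
\]
for all $x_0\in\Omega$, with $C_1=C_1(m,n,\Omega)$. Thus $\|u\|_{L^\infty}\le C_1\|f\|_{L^\infty}$, and $u$ solves \eqref{problem} as soon as $M$ exceeds this number.
\end{proof}

\section{Examples of unbounded solutions}\label{sec-ex}

Let $0<a<N/2$. We call a real function $U\in C^\infty(\R^n\setminus\{0\})$, $U\not\equiv0$, a \emph{singular profile of exponent $a$} for $L$ if there are $\Lambda>1$ and $c_0>0$ such that, with $h:=LU$,
\begin{equation}\label{profile}
\left\{\ \begin{array}{ll}
U(\Lambda x)=\Lambda^{-a}U(x)&\text{for all }x\ne0,\\[0.1cm]
U(x)\,h(x)<0\ \text{ and }\ |U(x)|\ge c_0|x|^{-a}&\text{whenever }h(x)\ne0 .
\end{array}\right.
\end{equation}
Both examples will be obtained from the following observation.

\begin{proposition}\label{prop-reduction}
Suppose that $L$ has a singular profile of exponent $a$, and let $p\ge1+2m/a$. Then the first assertion of Theorem~\ref{thm-main} holds for $L$ and $p$. If $h\le0$, then moreover $g(x,z)=0$ for $z\le0$.
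\end{proposition}

\begin{proof}
By self-similarity we have $|D^kU|\le C_k|x|^{-a-k}$ for all $k$. We fix $0\le\eta\in C_c^\infty(\Omega)$ with $\eta=1$ near the origin, and we define
\[
g(x,z):=-\eta(x)\,h(x)\,\chi\Big(\frac{z}{U(x)}\Big)\quad\text{if }x\ne0\text{ and }h(x)\ne0,\qquad g(x,z):=0\quad\text{otherwise}.
\]
Since $U$ has no zeros on $\supp h\setminus\{0\}$, this function is smooth for $x\ne0$. If $g(x,z)\ne0$, then $z$ has the sign of $U(x)$ and $|z|\ge\frac12c_0|x|^{-a}$. Hence $g$ vanishes near every point $(0,z)$ and is smooth everywhere. The same fact gives \eqref{sign}, the last claim of the proposition, and, wherever $g\neq0$,
\[
|g(x,z)|\le C|x|^{-a-2m}\le C|z|^{1+2m/a},
\]
which implies \eqref{growth}. Furthermore, $\partial_zg=-\eta\,(h/U)\,\chi'(z/U)\ge0$.

Let $u:=\eta U$, which is unbounded near the origin. Since $2a+2m<n$, we have $u\in W^{m,2}_0(\Omega)\cap W^{2m,1}(\Omega)$, and both $g(\cdot,u)$ and $u\,g(\cdot,u)$ are integrable. The function $f:=Lu+g(\cdot,u)$ is smooth for $x\ne0$ and vanishes almost everywhere near the origin. Thus $f\in C_c^\infty(\Omega)$, and $u$ is a weak solution of \eqref{problem}.

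Suppose that $\tilde u\in L^\infty_{\rm loc}(\Omega)$ is another weak solution. We put $w:=u-\tilde u$ and $T:=g(\cdot,u)-g(\cdot,\tilde u)$, and we denote by $B$ the positive definite bilinear form of $L$ on $W^{m,2}_0(\Omega)$. Then $T$ has compact support in $\Omega$, $|T|\le C|x|^{-a-2m}$, and $B(w,\varphi)=-\int T\varphi\,dx$ for all $\varphi\in C_c^\infty(\Omega)$. Take $\tilde\eta\in C_c^\infty(\Omega)$ with $\tilde\eta=1$ near $\supp T$, so that $B(w,(1-\tilde\eta)w)=0$. The mollifications of $\tilde\eta w$ are uniformly bounded by $C|x|^{-a}$, and $|x|^{-2a-2m}$ is locally integrable. Dominated convergence and the monotonicity of $g$ therefore yield
\[
B(w,w)=B(w,\tilde\eta w)=-\int_\Omega Tw\,dx\le0 .
\]
Hence $\tilde u=u$, a contradiction.
\end{proof}

\begin{remark}
The same proof applies to $g(x,z)=\beta(x)|z|^{p-1}z$ with $\beta:=\eta|h|/|U|^p$ on $\{h\ne0\}$ and $\beta:=0$ elsewhere. For $p>1+2m/a$ this coefficient is nonnegative and H\"older continuous. So the examples can also be given with a weighted pure power, at the expense of smoothness.
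\end{remark}

We turn to the construction of singular profiles for the operators \eqref{operator}. Let $m\ge2$, and fix exponents
\begin{equation}\label{exponents}
\max\Big\{0,\frac N2-1\Big\}<a<\frac N2,\qquad b:=N-a,\qquad\text{so that}\qquad 0<a<\frac N2<b<\frac{n-2}2 .
\end{equation}
We set $\ell:=0$ if $N\ge2$ and $\ell:=2$ if $N=1$. Let $Y$ be a real spherical harmonic of degree $\ell$ on $S^{n-2}$ with $\|Y\|_{L^2}=1$, positive if $\ell=0$, and extended $0$-homogeneously to $\R^{n-1}\setminus\{0\}$. We further fix $0\le\psi\in C_c^\infty(0,\infty)$ with $\int_0^\infty\psi(r)\,dr/r=1$. For $c\in\{a,b\}$ we define
\begin{equation}\label{waves}
w_c(y,t):=\int_{\R^{n-1}}e^{iy\cdot\zeta}\cos(t|\zeta|)\,\psi(|\zeta|)\,|\zeta|^{c-n+1}\,Y(\zeta)\,d\zeta,\qquad
W_c(x):=\int_0^\infty r^c\,w_c(rx)\,\frac{dr}r .
\end{equation}
The function $w_c$ solves $\Box w_c=0$. It is the Fourier transform of a smooth compactly supported density on the cone $\{|\tau|=|\zeta|\ne0\}$, which has $n-2$ nonvanishing principal curvatures. It therefore satisfies the standard decay estimate \cite{Lit63}
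\begin{equation}\label{decay}
|w_c(x)|\le C\,(1+|x|)^{-(n-2)/2}.
\end{equation}
Let $W_{c,R}$ denote the second integral in \eqref{waves} restricted to $1/R<r<R$. It is given by the first integral with $\psi(|\zeta|)$ replaced by $\Psi_R(\zeta):=\int_{1/R}^R\psi(|\zeta|/r)\,dr/r$, and $\Psi_R$ increases to $1$ on $\{\zeta\ne0\}$ as $R\to\infty$. From \eqref{decay} and $0<c<(n-2)/2$ we infer
\begin{equation}\label{domination}
|W_{c,R}(x)|\le C|x|^{-c}\qquad\text{and}\qquad W_{c,R}\to W_c\ \text{ locally uniformly in }\R^n\setminus\{0\}.
\end{equation}
Thus $W_c$ is continuous outside the origin, homogeneous of degree $-c$, and a distributional solution of the wave equation. By the Funk--Hecke formula, and since $\ell$ is even, it has the form
\begin{equation}\label{separated}
W_c(y,t)=Y(y)\,|y|^{-c}\,V_c(t/|y|)\qquad\text{for }y\ne0
\end{equation}
with a real, even, bounded and continuous function $V_c$ on $\R$.

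\begin{proposition}\label{prop-sturm}
There exists $\sigma_0\in(0,1)$ with $V_a(\sigma_0)\,V_b(\sigma_0)<0$.
\end{proposition}

\begin{proof}
By \eqref{domination}, the Fourier transform of $W_c(\cdot,0)$ in $\R^{n-1}$ is $(2\pi)^{n-1}|\zeta|^{c-n+1}Y(\zeta)$. In particular $V_c(0)\ne0$. In the region $|t|<|y|$ we use the coordinates $y=\rho\cosh\theta\;\omega$ and $t=\rho\sinh\theta$, with $\omega\in S^{n-2}$, in which
\[
\Box=\partial_\rho^2+\frac{n-1}\rho\,\partial_\rho-\frac1{\rho^2}\Big(\partial_\theta^2+(n-2)\tanh\theta\;\partial_\theta-\frac{\Delta_\omega}{\cosh^2\theta}\Big).
\]
There we have $W_c=V_c(0)\,\rho^{-c}\,Y(\omega)\,v_c(\theta)$ with $v_c(\theta):=(\cosh\theta)^{-c}\,V_c(\tanh\theta)/V_c(0)$. Setting $\mu:=(\cosh\theta)^{n-2}$, we find that $v_c$ solves
\begin{equation}\label{ode}
(\mu v')'+\mu\,\Big(q+\frac{\ell(\ell+n-3)}{\cosh^2\theta}\Big)\,v=0
\end{equation}
with $q=q_c:=c(n-2-c)$, first in the sense of distributions and hence classically. Moreover $v_c(0)=1$ and $v_c'(0)=0$. It suffices to show that $v_av_b$ changes sign on $(0,\infty)$, because then $V_aV_b$ takes both signs on $(0,1)$.

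We first show that $v_b$ has a zero. A direct computation shows that $v_*:=(\cosh\theta)^{3-n-\ell}$ solves \eqref{ode} with $q=q_*:=(1-\ell)(n-3+\ell)$. We have $q_b>q_*$: for $\ell=2$ the number $q_*$ is negative, and for $\ell=0$ this follows from $1\le N/2<b<(n-2)/2$. Now
\[
\mu\,v_*^2\,\Big(\frac{v_b}{v_*}\Big)'(\theta)=-(q_b-q_*)\int_0^\theta\mu\,v_*v_b\,d\theta',\qquad\text{where}\quad \mu\,v_*^2=(\cosh\theta)^{4-n-2\ell}\le1 .
\]
If $v_b$ were positive on $[0,\infty)$, then $(v_b/v_*)'$ would be bounded above by a negative constant on $[1,\infty)$, which is absurd. So $v_b$ has a first positive zero $\theta_b$, and this zero is simple.

Next, \eqref{exponents} gives $q_a<q_b$. If $v_a$ had a first zero $\theta_a\in(0,\theta_b]$, then
\[
0\le-\big(\mu\,v_b\,v_a'\big)(\theta_a)=\big(\mu\,(v_b'v_a-v_bv_a')\big)(\theta_a)=-(q_b-q_a)\int_0^{\theta_a}\mu\,v_av_b\,d\theta<0 .
\]
Therefore $v_a>0$ on $[0,\theta_b]$, and $v_av_b$ changes sign at $\theta_b$.
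\end{proof}

The next proposition identifies $V_a$ and $V_b$ as the two factors in the limit of $\varepsilon L_\varepsilon^{-1}$. Given an even real function $H\in C_c^\infty(-1,1)$, we set
\begin{equation}\label{source}
h(y,t):=-Y(y)\,|y|^{-a-2m}\,H(t/|y|),
\end{equation}
extended by zero to the axis $y=0$. This function is smooth outside the origin and homogeneous of degree $-a-2m=b-n$. Let $\Gamma_\varepsilon$ be the fundamental solution of $L_\varepsilon$. The convolution $U_\varepsilon:=\Gamma_\varepsilon*h$ converges absolutely for $x\ne0$ because $0<a<N$. It is homogeneous of degree $-a$, solves $L_\varepsilon U_\varepsilon=h$, and is smooth outside the origin by elliptic regularity.

\begin{proposition}\label{prop-limit}
For $y\ne0$ we have $U_\varepsilon(y,t)=Y(y)\,|y|^{-a}F_\varepsilon(t/|y|)$ with a continuous function $F_\varepsilon$, and
\[
\varepsilon F_\varepsilon(\sigma)\ \longrightarrow\ -\frac{2^{1-m}\pi}{(2\pi)^n}\;V_a(\sigma)\int_{-1}^1H\,V_b\,d\sigma'\qquad\text{as }\varepsilon\searrow0,
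\]
uniformly for $\sigma\in[-1,1]$.
\end{proposition}

\begin{proof}
\emph{Step 1: The Fourier transform of $h$ on the light cone.} The function $\widehat h$ is homogeneous of degree $-b$ and smooth outside the origin. There it is the locally uniform limit, as $\delta\searrow0$, of the Fourier transforms of the integrable functions $he^{-\delta|x|^2}$. Applying the Funk--Hecke formula to these functions, we get
\[
\widehat h(\zeta,\tau)=Y(\zeta)\,|\zeta|^{-b}A(\tau/|\zeta|)\qquad\text{for }\zeta\ne0
\]
with a real, even, bounded and continuous function $A$. By \eqref{decay} and \eqref{exponents} the product $hw_b$ is integrable on $\R^n$, and we compute its integral in two ways. Inserting the factor $e^{-\delta|x|^2}$, using Fubini's theorem and letting $\delta\searrow0$, we find
\[
\int_{\R^n}h\,w_b\,dx=A(1)\int_{\R^{n-1}}\psi(|\zeta|)\,|\zeta|^{1-n}\,Y(\zeta)^2\,d\zeta=A(1).
\]
On the other hand, the substitution $x=r(\omega,\sigma)$ with $\omega\in S^{n-2}$ has $dx=r^{n-1}\,dr\,d\omega\,d\sigma$. Together with \eqref{waves} and \eqref{separated} it gives
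\[
\int_{\R^n}h\,w_b\,dx=-\int_{-1}^1\int_{S^{n-2}}Y(\omega)\,H(\sigma)\,W_b(\omega,\sigma)\,d\omega\,d\sigma=-\int_{-1}^1H\,V_b\,d\sigma .
\]
Consequently $A(1)=-\int HV_b\,d\sigma$.

\emph{Step 2: Representation of $U_\varepsilon$ by waves of all speeds.} The symbol of $L_\varepsilon$ is $L_\varepsilon(\zeta,\tau)=|\zeta|^{2m}\,l_\varepsilon(\tau/|\zeta|)$, where
\[
l_\varepsilon(s):=(1+s^2)^{m-2}\big[(1-s^2)^2+\varepsilon^2(1+s^2)^2\big].
\]
The quotient $\widehat h(\xi)/L_\varepsilon(\xi)$ is homogeneous of degree $a-n$ and thus locally integrable. Its inverse Fourier transform differs from $U_\varepsilon$ by a tempered solution of $L_\varepsilon v=0$, that is, by a polynomial. This polynomial is homogeneous of degree $-a$ and therefore zero. After multiplication by $\Psi_R(\zeta)$ the quotient is integrable. Substituting $\tau=s|\zeta|$ and using that $A/l_\varepsilon$ is even, we obtain
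\[
\int_{\R^n}e^{ix\cdot\xi}\,\Psi_R(\zeta)\,\frac{\widehat h(\xi)}{L_\varepsilon(\xi)}\,d\xi=\int_\R W_{a,R}(y,st)\,\frac{A(s)}{l_\varepsilon(s)}\,ds .
\]
By \eqref{domination} we have $|W_{a,R}(y,st)|\le C|y|^{-a}$, which is locally integrable in $\R^n$. So both sides converge as tempered distributions when $R\to\infty$. This proves the asserted form of $U_\varepsilon$, with
\begin{equation}\label{formula}
F_\varepsilon(\sigma)=(2\pi)^{-n}\int_\R V_a(s\sigma)\,\frac{A(s)}{l_\varepsilon(s)}\,ds .
\end{equation}

\emph{Step 3: Passage to the limit.} Outside any neighbourhood of $\{-1,1\}$ the mass of the positive measure $\varepsilon\,l_\varepsilon^{-1}\,ds$ is $O(\varepsilon)$. The substitution $s=\pm1+\varepsilon s'$ shows that its mass near each of the two points tends to $2^{-m}\int_\R(1+s'^2)^{-1}ds'=2^{-m}\pi$. The functions $s\mapsto V_a(s\sigma)A(s)$ with $|\sigma|\le1$ are even, uniformly bounded and locally equicontinuous. Hence \eqref{formula} yields $\varepsilon F_\varepsilon\to(2\pi)^{-n}2^{1-m}\pi\,A(1)\,V_a$ uniformly on $[-1,1]$, and Step~1 completes the proof.
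\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The assumption on $p$ is equivalent to $2m/(p-1)<N/2$. We may thus choose $a$ as in \eqref{exponents} with $p>1+2m/a$. By Proposition~\ref{prop-reduction} it is enough to find a singular profile of exponent $a$, with $h\le0$ if $N\ge2$.

We take $\sigma_0$ from Proposition~\ref{prop-sturm} and an even function $0\le H\in C_c^\infty(-1,1)$, $H\not\equiv0$, supported so close to $\pm\sigma_0$ that $V_a$ and $V_b$ have constant, strictly opposite signs on $\supp H$. Then the limit in Proposition~\ref{prop-limit} is positive on $\supp H$. For every sufficiently small $\varepsilon$, which we now keep fixed, there is consequently $c_1>0$ with
\begin{equation}\label{positive}
F_\varepsilon\ge c_1\qquad\text{on }\supp H .
\end{equation}

If $N\ge2$, then $Y$ is a positive constant. By \eqref{source} and \eqref{positive} we have $h\le0$, and $U_\varepsilon\ge c_1Y|x|^{-a}$ wherever $h\ne0$. So $U_\varepsilon$ is the required profile.

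If $N=1$, then $U_\varepsilon$ and $h$ still have opposite signs, but the lower bound in \eqref{profile} fails near the zeros of $Y$. For $\delta>0$ we therefore put
\[
\tilde h:=\chi(|Y|/\delta)\,h,\qquad \tilde U:=\Gamma_\varepsilon*\tilde h .
\]
These functions are again homogeneous and smooth outside the origin. For $|x|=1$ we have
\[
|\tilde U(x)-U_\varepsilon(x)|\le C\,\delta\int_{\{|Y|\le\delta\}}|x-x'|^{-N}|x'|^{-a-2m}\,dx'
\]
with $C$ independent of $\delta$. The integral is continuous in $x$, and it decreases to zero as $\delta\searrow0$ because $\{Y=0\}$ is a null set. By Dini's theorem the convergence is uniform on the unit sphere, so that $|\tilde U-U_\varepsilon|\le c_1\delta/4$ there if $\delta$ is small. At a point of the unit sphere with $\tilde h\ne0$ we have $|Y|\ge\delta/2$. By \eqref{positive}, $U_\varepsilon$ has the sign of $Y$ at this point and $|U_\varepsilon|\ge c_1\delta/2$. Hence $\tilde U$ has the sign of $Y$ and $|\tilde U|\ge c_1\delta/4$, whereas $\tilde h$ has the sign of $-Y$. By homogeneity, $\tilde U$ satisfies \eqref{profile}.
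\end{proof}

\begin{remark}\label{rem-ratio}
The ellipticity ratio of $L_\varepsilon$ is of order $\varepsilon^{-2}$, and it must degenerate as $a\nearrow N/2$. Indeed, let $U$ be a singular profile for some operator $L$, and set $E(r):=\sum_{k=0}^m\int_{|x|<r}|x|^{2k-2m}|D^kU|^2\,dx$. Integrating $U\,LU\le0$ against the square of a cut-off function and using Hardy's inequality gives $E(r)\le C\,(E(2r)-E(r))$, where $C$ depends only on $m$, $n$ and the ellipticity ratio. Since $E(r)$ is comparable to $r^{N-2a}$, it follows that $2^{N-2a}\ge1+1/C$.
\end{remark}

It remains to treat the polyharmonic operator. Its fundamental solution is a positive multiple of $|x|^{-N}$, and the profile will now be radial and oscillate in $\log|x|$.

\begin{proof}[Proof of Theorem~\ref{thm-poly}]
\emph{Step 1: The potential of a sphere.} For $s\in\R$ and a fixed unit vector $\omega_0$, let $K(s)$ be the mean value of $|e^{-s}\omega_0-\omega|^{-N}$ over $\omega\in S^{n-1}$. Since $N<n-1$, the function $K$ is continuous and bounded. It satisfies $K(s)\to1$ as $s\to\infty$, and $K(-s)=e^{-Ns}K(s)$. Evaluating a Beta integral and using the duplication formula, we find
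\[
K(0)=2^{-N}\,\frac{\mathrm B\big(m-\frac12,\frac{n-1}2\big)}{\mathrm B\big(\frac{n-1}2,\frac{n-1}2\big)}=\prod_{j=m}^{2m-2}\frac j{j+N/2}.
\]
We claim that $K(0)<\frac12$. For $m=2$ we have $K(0)=4/n$ and $n\ge9$. For $m\ge3$ it suffices to consider $N=3$. The product then equals $16/33$ for $m=3$, and passing from $m$ to $m+1$ multiplies it by $(4m^2+4m-3)/(4m^2+4m+\frac34)<1$.

\emph{Step 2: Alternating spheres.} We choose $\kappa>0$ with $K(0)<(1+e^\kappa)^{-1}$. For $T>2\kappa/N$ we set $a:=\kappa/T<N/2$ and
\[
S(s):=\sum_{j\in\mathbb Z}(-1)^j\,e^{-a(s+jT)}\,K(s+jT).
\]
The series converges locally uniformly, so $S$ is continuous. As $T\to\infty$, the sum of the terms with $j<0$ tends to zero at $s=0$, and
\[
S(0)\ \longrightarrow\ K(0)+\sum_{j\ge1}(-1)^je^{-\kappa j}=K(0)-\frac1{1+e^\kappa}<0 .
\]
We fix $T$ with $S(0)<0$, then $d\in(0,T/4)$ with $S<0$ on $[-2d,2d]$, and finally $0\le\varphi\in C_c^\infty(-d,d)$ with $\varphi\not\equiv0$. Let
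\[
k(s):=\sum_{j\in\mathbb Z}(-1)^j\varphi(s-jT),\qquad h(x):=|x|^{-a-2m}\,k(\log|x|),\qquad U:=\Gamma*h .
\]
In polar coordinates we obtain $U(x)=c\,|x|^{-a}\,v(\log|x|)$ with a constant $c>0$ and
\[
v(s)=\int_\R e^{-as'}K(s')\,k(s+s')\,ds'=\int_\R\varphi(s')\,S(s'-s)\,ds' .
\]
Thus $v<0$ on $[-d,d]$, where $k\ge0$. Both $v$ and $k$ are multiplied by $-1$ under translation by $T$, and $k$ vanishes outside $[-d,d]+T\mathbb Z$. Hence $U$ satisfies \eqref{profile} with $\Lambda=e^{2T}$, and Proposition~\ref{prop-reduction} applies with $p=1+2m/a$.
\end{proof}

\begin{remark}
For $(m,n)=(2,8)$ inequality \eqref{mazya} fails, while $K(0)$ is exactly $\frac12$. Neither of our arguments applies, and we do not know whether the sign condition alone gives classical solutions in this case. We also do not determine the smallest exponent $p$ for which Theorem~\ref{thm-poly} holds.
\end{remark}

\end{document}
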